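# A short proof of Mokler's theorem on actions of the face monoid on a Kac–Moody building

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mokler showed that the actions of the face monoid of a Kac–Moody group on its building correspond to certain actions of the Weyl monoid on the Coxeter complex. We give a short proof of the whole theorem, starting from the definition of the face monoid. The idea is to put elements of the monoid in row echelon form. Existence of the action then comes down to one rank-one computation.

## 1. Introduction

**Known results.** The face monoid $\widehat G$ of a symmetrizable Kac–Moody group $G$ was constructed by Mokler [M1], building on work of Looijenga [L] and Slodowy [S] on the faces of the Tits cone. The main theorem of [M2] describes all extensions to $\widehat G$ of the action of $G$ on its building. It consists of Theorem 5.12 and Corollary 5.15 of the arXiv version, whose numbering we use. The sequel [M3] gives a geometric model of one particular action. I know of no proof of the general theorem other than the original one.

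That proof writes elements of $\widehat G$ as $g_1eg_2$ with $e$ idempotent, and checks that an explicit formula defines an action. From [M1] it takes the Bruhat decomposition of $\widehat G$ and the criterion for two such products to be equal. It also needs:

- a formula for intersections of faces, and the resulting multiplication formula in $\widehat G$ (Theorems 2.4(b) and 3.1(c));
- two well-definedness theorems (5.7 and 5.11);
- a computation of the groups $P_K^-\cap\sigma P_J\sigma^{-1}$ and their projections (5.8 and 5.9);
- a root-by-root check of associativity;
- a four-factor decomposition in the Weyl group (Proposition 4.11).

**What is new.** The theorem is Mokler's. The proof given here is new and uses none of the results just listed. We write elements of $\widehat G$ as $grb$, with $g\in G$, $b\in B$ and $Br\subseteq rB$. Mokler's criterion then says that these elements $r$ preserve the set of $B$-fixed points. The inclusion $Br\subseteq rB$ accounts for the necessity of the criterion, for associativity, and for the stabilizer formula.

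The elements $r$ are analogues of Renner's Gauss–Jordan elements in reductive monoids [R1], [R2, §8.3], and that idea is his. Lemmas 1 and 2 below are elementary parts of the structure theory in [M1]. We prove them in full, so the only inputs are textbook Kac–Moody theory and the Looijenga–Slodowy list of faces.

## 2. Setting and statement

### The group

Let $(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix, with simple roots $\alpha_i$, simple coroots $h_i$, and Weyl group $W=\langle s_i\rangle$. Let $\Delta=\Delta^+\cup\Delta^-$ be the set of **real** roots. For $J\subseteq I$, let $\Delta_J$ be the set of real roots supported on $J$. We write ${}^KW$, $W^J$ and ${}^KW^J={}^KW\cap W^J$ for the shortest representatives of $W_K\backslash W$, $W/W_J$ and $W_K\backslash W/W_J$.

Let $G$ be the minimal Kac–Moody group of [M1, M2] over a field of characteristic zero, with its subgroups $T$, $N$, $B=B^+$, $B^-$ and $U_\alpha$. Let $n_i\in N$ lift $s_i$. Let $N_J$ be the preimage of $W_J$ in $N$, and put $G_J=\langle U_\alpha:\alpha\in\Delta_J\rangle$. We use the following standard facts [KP], [AB, Chapters 6 and 8].

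**(F1)** $(B,N)$ is a Tits system. Thus $G=BNB$, the subgroups containing $B$ are the $P_J=BN_JB$, and $g^{-1}Bg\subseteq P_J$ implies $g\in P_J$. The group $P_J$ is generated by $B$ and the groups $P_{\{j\}}=B\cup U_{\alpha_j}n_jB$, $j\in J$.

**(F2)** $G=B^-NB$. The group $B^\pm$ is generated by $T$ and the $U_\alpha$, $\alpha\in\Delta^\pm$. If $n$ lifts $w$, then $nU_\alpha n^{-1}=U_{w\alpha}$.

The *building* is $\Omega=\{gP_J: g\in G,\ J\subseteq I\}$, ordered by reverse inclusion. We identify the Coxeter complex $\mathcal C=\{wW_J\}$ with the apartment $\{nP_J:n\in N,\ J\subseteq I\}$. In particular the point $W_J$ is written $P_J$. The points $P_J$ are called *standard*. By (F1), **the standard points are exactly the points of $\Omega$ fixed by $B$.**

### The monoids

Let $X=W\overline C$ be the Tits cone, where $\overline C$ is the dominant chamber. For $J\subseteq I$, put
$$J^\perp=\{i\in I:a_{ij}=0\text{ for all }j\in J\},\qquad \widetilde J=J\cup J^\perp .$$
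Let $J^\infty$ be the union of the components of $J$ that are not of finite type. Call $\Theta\subseteq I$ *special* if $\Theta=\Theta^\infty$, and then put
$$R(\Theta)=\{\lambda\in X:\lambda(h_i)=0\text{ for all }i\in\Theta\}.$$

**(F3)** ([L], [S]; see [M1, §2.1].) The faces of the convex cone $X$ are the sets $wR(\Theta)$ with $w\in W$ and $\Theta$ special, and the face determines $\Theta$. The pointwise and setwise stabilizers of $R(\Theta)$ in $W$ are $W_\Theta$ and $W_{\widetilde\Theta}$.

In particular a face $R$ equals $X\cap\operatorname{span}R$. It is a union of rational polyhedral cones, so it is generated as a cone by its integral points.

The group $G$ acts faithfully on the sum $V=\bigoplus_\Lambda L(\Lambda)$ of the irreducible modules with dominant integral highest weight. The weights of $V$ are the integral points of $X$. For a face $R$, let $e(R)\in\operatorname{End}V$ be the identity on $V_\lambda$ for $\lambda\in R$, and zero on the other weight spaces. The *face monoid* $\widehat G$ is generated by $G$ and the $e(R)$.

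We have $e(R)e(R')=e(R\cap R')$, and $ne(R)n^{-1}=e(wR)$ if $n$ lifts $w$. So the elements $ne(R)$ form a submonoid $\widehat N$.

The *Weyl monoid* $\widehat W$ consists of the partial maps $w\varepsilon(R):=w|_R$, with product
$$w\varepsilon(R)\cdot v\varepsilon(R')=wv\,\varepsilon(v^{-1}R\cap R').$$
Sending $ne(R)$ to $w\varepsilon(R)$, where $n$ lifts $w$, gives a surjective homomorphism $\widehat N\to\widehat W$, written $x\mapsto\bar x$. For $S\subseteq\widehat W$, let $BSB$ be the union of the sets $BxB$ with $\bar x\in S$. Put $e_\Theta=e(R(\Theta))$ and $\varepsilon_\Theta=\varepsilon(R(\Theta))$. The *parabolic submonoids* are
$$\widehat W_J=\{w\varepsilon(R):w\in W_J,\ R\supseteq R(J^\infty)\},\qquad \widehat P_J=B\widehat W_JB .$$

Mokler's explicit formula uses a projection of $P^-_{\widetilde\Theta}=B^-N_{\widetilde\Theta}B^-$. Let $T^{\widetilde\Theta}$ be the standard complement of $T\cap G_{\widetilde\Theta}$ in $T$. The Levi decomposition gives a homomorphism
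$$p_\Theta^-:P^-_{\widetilde\Theta}\to G_{\Theta^\perp}T^{\widetilde\Theta}.$$
It is the identity on $G_{\Theta^\perp}T^{\widetilde\Theta}$. It is trivial on $G_\Theta$ and on the $U_\alpha$ with $\alpha\in\Delta^-\setminus\Delta_{\widetilde\Theta}$. These subgroups generate $P^-_{\widetilde\Theta}$.

### The theorem

An *action* of $\widehat G$ on $\Omega$, or of $\widehat W$ on $\mathcal C$, will always mean one extending the natural action of $G$, or of $W$. Two such actions are *compatible* if $x\bullet z=\bar x\bullet z$ for all $x\in\widehat N$ and $z\in\mathcal C$. An action is *good* if it preserves the order and the stabilizer of each $P_J$ is $\widehat P_J$, respectively $\widehat W_J$.

**Theorem (Mokler).**

**(a)** *An action of $\widehat W$ on $\mathcal C$ admits a compatible action of $\widehat G$ on $\Omega$ if and only if*
$$\varepsilon_\Theta\bullet\sigma P_J\ \text{ is standard for all special }\Theta,\text{ all }J\subseteq I\text{ and all }\sigma\in{}^{\widetilde\Theta}W^J.\tag{$*$}$$
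*The compatible action is unique. If $g_1,g_2,g\in G$ and $g_2g=anp$ with $a\in P^-_{\widetilde\Theta}$, $n\in N$, $p\in P_J$, then*
$$g_1e_\Theta g_2\bullet gP_J=g_1\,p^-_\Theta(a)\,(\varepsilon_\Theta\bullet nP_J).$$

**(b)** *For compatible actions, $\operatorname{Stab}_{\widehat G}(P_J)=B\operatorname{Stab}_{\widehat W}(P_J)B$. For each $J$ the following are equivalent:*

- (i) $\operatorname{Stab}_{\widehat G}(P_J)=\widehat P_J$;
- (ii) $\operatorname{Stab}_{\widehat W}(P_J)=\widehat W_J$;
- (iii) $\operatorname{Stab}_{\widehat W}(P_J)\supseteq\widehat W_J$;
- (iv) $\varepsilon_{J^\infty}\bullet P_J=P_J$.

**(c)** *One of two compatible actions preserves the order if and only if the other does.*

**(d)** *Every action of $\widehat G$ on $\Omega$ is compatible with a unique action of $\widehat W$ on $\mathcal C$.*

*Hence compatibility is a bijection between the actions of $\widehat G$ and the actions of $\widehat W$ satisfying $(*)$. It restricts to bijections on order-preserving actions and on good actions.*

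## 3. Echelon form

**Lemma 1.** *Let $\Theta$ be special and $e=e_\Theta$.*

1. *$e$ commutes with $T$, and with $U_\alpha$ for $\alpha\in\Delta_{\Theta^\perp}$.*
2. *$U_\alpha e=\{e\}=eU_{-\alpha}$ if $\alpha\in\Delta^+\setminus\Delta_{\Theta^\perp}$ or $\alpha\in\Delta_\Theta$.*
3. *$ea=p_\Theta^-(a)e$ for $a\in P^-_{\widetilde\Theta}$. In particular $eB^-\subseteq Ge$.*

*Proof.* For $u\in U_\alpha$, the operator $u-1$ maps $L(\Lambda)_\lambda$ into $\sum_{k\ge1}L(\Lambda)_{\lambda+k\alpha}$. Part 1 follows, because the roots in $\Delta_{\Theta^\perp}$ vanish on the $h_i$, $i\in\Theta$.

Since $\Theta$ has no component of finite type, there is $c=\sum_{i\in\Theta}c_ih_i$ with all $c_i>0$ and $\alpha_j(c)\le0$ for $j\in\Theta$ [K, Theorem 4.3]. Clearly $\alpha_j(c)=0$ for $j\in\Theta^\perp$, and $\alpha_j(c)<0$ for $j\notin\widetilde\Theta$.

Let $\lambda=\Lambda-\sum k_j\alpha_j$ be a weight of $L(\Lambda)$ lying in $R(\Theta)$. Then
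$$0=\lambda(c)=\sum_{i\in\Theta}c_i\Lambda(h_i)+\sum_j k_j\,(-\alpha_j(c)),$$
and all terms are nonnegative. So $\Lambda(h_i)=0$ for $i\in\Theta$, and $k_j=0$ for $j\notin\widetilde\Theta$. The Chevalley generators $f_i$, $i\in\Theta$, therefore kill the highest weight vector. They also commute with the $f_j$, $j\in\Theta^\perp$. Hence $k_i=0$ for $i\in\Theta$ as well.

Thus $\Lambda-\lambda$ is supported on $\Theta^\perp$. So for $\alpha\in\Delta^+\setminus\Delta_{\Theta^\perp}$,
$$\text{no }\lambda+k\alpha\text{ with }k\ge1\text{ is a weight of }L(\Lambda).\tag{1}$$
If $\alpha\in\Delta_\Theta$, the reflection $s_\alpha$ fixes $\lambda$, so (1) holds for both signs of $\alpha$. Statement (1) gives $(u-1)e=0$ for $u\in U_\alpha$, and $e(u-1)=0$ for $u\in U_{-\alpha}$. This is part 2.

By parts 1 and 2, the identity in part 3 holds on the generating subgroups of $P^-_{\widetilde\Theta}$ listed above. It is preserved under products. ∎

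Define the set of *echelon elements*
$$E=\{e_\Theta n:\ \Theta\text{ special},\ n\in N,\ \bar n\in{}^{\widetilde\Theta}W\}.$$

**Lemma 2.**

1. *$\widehat N=NE$, and $Br\subseteq rB$ for every $r\in E$.*
2. *$\widehat G=G\widehat NB=GEB$.*
3. *Let $x,y\in\widehat N$. If $y\in GxB$, then $y\in Nx$. If $y\in xB$, then $\bar y=\bar x$.*
4. *Let $x\in\widehat N$ and $j\in I$. Then $yU_{\alpha_j}\subseteq Gy$ for $y=x$ or for $y=xn_j$.*

*Proof.* 1. By (F3), every face is $\bar n^{-1}R(\Theta)$ with $\bar n\in{}^{\widetilde\Theta}W$. Its projection is $n^{-1}e_\Theta n$, so $\widehat N=NE$.

Let $r=e_\Theta n\in E$. It suffices to check $br\in rB$ for generators $b$ of $B$, and we use Lemma 1. If $b\in U_\alpha$ with $\alpha\in\Delta^+\setminus\Delta_{\Theta^\perp}$, then $br=r$. If $b\in T$, or $b\in U_\alpha$ with $\alpha\in\Delta^+_{\Theta^\perp}$, then $br=r\,n^{-1}bn$. Here $n^{-1}bn\in B$, because $\bar n^{-1}\Delta^+_{\Theta^\perp}\subseteq\Delta^+$.

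2. The set $G\widehat NB=GEB$ contains $1$ and is stable under left multiplication by $G$. It is also stable under each $e_\Theta$, since for $r\in E$
$$e_\Theta\,GrB=e_\Theta B^-N\,BrB\subseteq Ge_\Theta N\,rB\subseteq G\widehat NB.$$
As $G$ and the $e_\Theta$ generate $\widehat G$, this set is all of $\widehat G$.

3. Write $x=ne(R)$ and $y=n'e(R')=gxb$. Let $\lambda\in R$ be integral and $0\ne v\in V_\lambda$. Then $bv$ is a nonzero multiple of $v$ plus terms of higher weight. So $xbv$ has a nonzero component of weight $\bar n\lambda$. Hence $yv\neq0$, and $\lambda\in R'$. By symmetry $R=R'$, so $y\in Nx$. If $g=1$, the same component shows $\bar n'\lambda=\bar n\lambda$ for all such $\lambda$, so $\bar y=\bar x$.

4. Write $x=ne_\Theta n'$. Replacing $x$ by $xn_j$ changes the sign of $\bar n'\alpha_j$, so we may assume this root is negative. Then $xU_{\alpha_j}\subseteq ne_\Theta B^-n'\subseteq Gx$ by Lemma 1(3). ∎

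## 4. Proof of the theorem

If $w\in{}^{\widetilde\Theta}W$, the shortest element of $wW_J$ is an initial segment of a reduced word for $w$. It therefore lies in ${}^{\widetilde\Theta}W^J$. So $(*)$ is equivalent to
$$\bar r\bullet P_J\ \text{ is standard for all }r\in E\text{ and }J\subseteq I.\tag{$**$}$$

### Necessity, uniqueness, (c) and (d)

Let $\widehat G$ act on $\Omega$, and let $r\in E$. Since $Br\subseteq rB$, the point $r\bullet P_J$ is fixed by $B$, so it is standard. As $\widehat N=NE$, it follows that $\widehat N$ preserves $\mathcal C$.

This action on $\mathcal C$ factors through $\widehat W$. Indeed, suppose $\bar y=\bar x$ with $x=ne_\Theta n'$. By (F3) and Lemma 1(2), $y\in TnG_\Theta e_\Theta n'=Tx$, and $T$ acts trivially on $\mathcal C$. This proves (d) and the necessity of $(**)$.

For $m\in\widehat G$ and $g\in G$, use Lemma 2(2) to write $mg=g'xb$ with $g'\in G$, $x\in\widehat N$, $b\in B$. Compatibility forces
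$$m\bullet gP_J=g'(\bar x\bullet P_J)\qquad\text{for every }J.$$
This gives uniqueness. Any two comparable points have the form $gP_J\le gP_K$ with $P_J\le P_K$. So the formula also shows that $\widehat G$ preserves the order if $\widehat W$ does. The converse holds by restriction, which proves (c). The explicit formula in (a) is immediate from Lemma 1(3).

### Existence

Let $\widehat W$ act on $\mathcal C$, and assume $(**)$.

**Step 1.** *For each $J$ there is a well-defined map*
$$\varphi_J:\widehat G\to\Omega,\qquad \varphi_J(gxb)=g(\bar x\bullet P_J)\quad(g\in G,\ x\in\widehat N,\ b\in B).$$

Suppose $gxb=g'x'b'$. By Lemma 2, $x$ and $x'$ lie in $Nr$ for one and the same $r\in E$. Moving a factor in $N$ from $x$ to $g$ does not change the proposed value, so we may assume $x=x'=r$. Then $g^{-1}g'$ lies in the group
$$H=\{a\in G: arB=rB\},$$
and we must show that $H$ fixes $\bar r\bullet P_J$.

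Since $Br\subseteq rB$, we have $B\subseteq H$. The Bruhat decomposition of $G$ gives $H=B(H\cap N)B$. The group $B$ fixes $\bar r\bullet P_J$ by $(**)$. An element $n\in H\cap N$ fixes it because $\bar n\bar r=\bar r$ by Lemma 2(3). This completes Step 1.

By construction, $\varphi_J(gmb)=g\varphi_J(m)$ for $g\in G$, $m\in\widehat G$, $b\in B$.

**Step 2.** *$\varphi_J(mp)=\varphi_J(m)$ for all $m\in\widehat G$ and $p\in P_J$.*

By (F1) and the last remark, it suffices to show that $\varphi_J$ is constant on
$$xP_{\{j\}}=xB\cup xU_{\alpha_j}n_jB$$
for $x\in\widehat N$ and $j\in J$. This set is unchanged when $x$ is replaced by $xn_j$. By Lemma 2(4), we may therefore assume that for each $u\in U_{\alpha_j}$ there is $g\in G$ with $xu=gx$. As $s_j$ fixes $P_J$,
$$\varphi_J(xun_j)=\varphi_J(gxn_j)=\varphi_J(gx)=\varphi_J(xu)=\varphi_J(x).$$

**Step 3.** *The rule $m\bullet gP_J=\varphi_J(mg)$ defines a compatible action.*

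The rule is well defined by Step 2. By the definition of $\varphi_J$, it extends the action of $G$ and satisfies $x\bullet nP_J=\bar x\bullet nP_J$ for $x\in\widehat N$ and $n\in N$.

For associativity, let $m,m'\in\widehat G$ and $g\in G$. Choose $g_1,g_2\in G$, $r\in E$ and $x\in\widehat N$ with
$$m'g\in g_1rB,\qquad mg_1\in g_2xB .$$
By $(**)$, $\bar r\bullet P_J=P_K$ for some $K$, so $m'\bullet gP_J=g_1P_K$. Also $mm'g\in g_2xBrB\subseteq g_2xrB$. Hence
$$(mm')\bullet gP_J=g_2(\bar x\bar r\bullet P_J)=g_2(\bar x\bullet P_K)=m\bullet g_1P_K=m\bullet(m'\bullet gP_J).$$
This completes the proof of (a).

### Stabilizers

Let $S=\operatorname{Stab}_{\widehat W}(P_J)$. Clearly $BSB$ fixes $P_J$. Conversely, let $g\in G$, $r\in E$, $b\in B$. Since $\bar r\bullet P_J$ is standard,
$$grb\bullet P_J=P_J\quad\Longrightarrow\quad \bar r\in S\ \text{ and }\ g\in P_J.\tag{2}$$
In that case $grb\in BN_JBrB\subseteq BN_JrB\subseteq BSB$. This proves the stabilizer formula, and with it (ii)⇒(i). The implications (i)⇒(iv) and (ii)⇒(iii)⇒(iv) are trivial.

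It remains to prove (iv)⇒(ii). Put $F=R(J^\infty)$, and assume $\varepsilon(F)\in S$. If $R\supseteq F$, then $\varepsilon(R)\varepsilon(F)=\varepsilon(F)$, so $\varepsilon(R)\in S$. For such $R$, we have $w\varepsilon(R)\in S$ if and only if $w\in W_J$. So we need only show that $w\varepsilon(R)\in S$ implies $R\supseteq F$.

If $w\varepsilon(R)\in S$, then $w\varepsilon(R\cap F)=w\varepsilon(R)\varepsilon(F)$ lies in $S$. Lift this element to $nr$ with $n\in N$ and $r=e_\Theta n'\in E$. Then $R\cap F$ is a $W$-translate of $R(\Theta)$, and $\bar r\in S$ by (2).

For $i\in\Theta$ we have $s_i\bar r=\bar r$, so $s_i$ fixes $\bar r\bullet P_J=P_J$. Thus $\Theta\subseteq J$. Since $\Theta$ is special, $\Theta\subseteq J^\infty$. Hence
$$\dim(R\cap F)=\dim R(\Theta)\ge\dim F .$$
Therefore $F\subseteq X\cap\operatorname{span}R=R$. The theorem is proved. ∎

## Appendix. Mokler's three examples

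This appendix is not used above. In [M2] the theorem is applied to three actions of $\widehat W$. We check directly that all three satisfy $(*)$ and (iv), and that the last two preserve the order. By the theorem, those two give good actions of $\widehat G$.

**The "bad action" and "good action 1".** Identify $wW_J$ with the closed facet $w\overline F_J$, where $\overline F_J=\{\lambda\in\overline C:\lambda(h_j)=0\text{ for }j\in J\}$. The order becomes inclusion, and the standard points are the closed facets contained in $\overline C$. For a closed facet $D$, the two actions are
$$w\varepsilon(R)\bullet D=\begin{cases}wD&\text{if }D\subseteq R,\\ \overline F_I&\text{otherwise,}\end{cases}\qquad\text{and}\qquad w\varepsilon(R)\bullet D=w(R\cap D).$$
The second preserves the order. Both satisfy (iv), since $\overline F_J\subseteq R(J^\infty)$.

By (1), $h_i\ge0$ on $R(\Theta)$ for $i\notin\Theta^\perp$. If $\sigma\in{}^{\widetilde\Theta}W$, then $h_i\ge0$ on $\sigma\overline C$ for $i\in\Theta^\perp$. So $R(\Theta)\cap\sigma\overline C\subseteq\overline C$, which gives $(*)$ for both actions.

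**"Good action 2".** Mokler defines this action on the facets of Looijenga's modified Tits cone. We record such a facet by its face and the set of roots that are positive on it. Thus let $\widehat W$ act on pairs $(R',\Psi)$, with $R'$ a face and $\Psi\subseteq\Delta\cap\operatorname{span}R'$, by
$$w\varepsilon(R)\bullet(R',\Psi)=w\bigl(R\cap R',\ \Psi\cap\operatorname{span}(R\cap R')\bigr).$$

We have $\Delta\cap\operatorname{span}R(\Theta)=\Delta_{\Theta^\perp}$. Indeed, this span is the common kernel of the $h_i$, $i\in\Theta$. A root $\alpha$ in it vanishes on the element $c$ from Lemma 1, so its connected support lies in $\Theta$ or in $\Theta^\perp$. The first case would contradict $\alpha(h_\alpha)=2$.

Put $J^0=J\setminus J^\infty$ and
$$z_J=\bigl(R(J^\infty),\ \Delta^+_{(J^\infty)^\perp}\setminus\Delta_{J^0}\bigr).$$
A facet of a Coxeter complex is determined by the roots that are positive on it. Together with (F3), this shows that $wW_J\mapsto wz_J$ identifies $\mathcal C$ with a set of pairs. Condition (iv) is clear.

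Let $r=e_\Theta n\in E$ and $\sigma=\bar n$. Write $R(\Theta)\cap\sigma R(J^\infty)=\bar n'R(\Xi)$ with $n'\in N$ and $\Xi$ special. By Lemma 2(1), both $e_\Xi V$ and $n'e_\Xi V=re_{J^\infty}V$ are $B$-stable. By (F1), $n'$ stabilizes $e_\Xi V$, so the face is $R(\Xi)$ itself.

Now $\Xi^\perp\subseteq\Theta^\perp$, so $\sigma^{-1}$ preserves signs on $\Delta_{\Xi^\perp}$. Therefore
$$\bar r\bullet z_J=\bigl(R(\Xi),\ \Delta^+_{\Xi^\perp}\setminus\Delta_K\bigr),\qquad K=\{i\in\Xi^\perp:\sigma^{-1}\alpha_i\in\Delta_{J^0}\}.$$
As $\Delta_K\subseteq\sigma\Delta_{J^0}$ is finite, this pair is $z_{\Xi\cup K}$. Hence $\mathcal C$ is $\widehat W$-stable and $(**)$ holds.

For the order, let $J\subseteq J'$, with corresponding sets $\Xi'$ and $K'$. Since $\widehat N=NE$, it suffices to show $\Xi\cup K\subseteq\Xi'\cup K'$. From $R(\Xi')\subseteq R(\Xi)$ we get $\Xi\subseteq\Xi'$. For $i\in K$ we have $s_i\bar r\in\bar rW_J$. So $s_i$ fixes $\bar r\bullet z_{J'}$, which means $i\in\Xi'\cup K'$.
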